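\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the keyring theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sidorenko showed that average degree above $k-1$ forces a cycle with $r$
leaves at one vertex and at least $k$ edges in total, provided that
$1 \le r \le (k-1)/2$. We give a short proof from first principles.
It does not use the Erd\H{o}s--Gallai theorem on long cycles. Instead, it
proves that theorem at the same time, together with the extension of
Sidorenko's result to all $r \le k-3$ due to Hou and Xue.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and have at least one vertex.
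A graph $G$ has vertex set $V(G)$, order $v(G)$ and size $e(G)$.
For $X \subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$
that have a neighbor in $X$, and we put $N(u)=N(\{u\})$.
Components are identified with their vertex sets.

For an integer $k \ge 3$, let $\mathcal{D}_k$ consist of the graphs $G$ with
$2e(G) > (k-1)v(G)$. Call $G$ \emph{$k$-dense} if it satisfies the weaker
inequality
\[
  2e(G) > (k-1)(v(G)-1).
\]
The subject begins with a theorem of Erd\H{o}s and Gallai.

\begin{theorem}[\cite{EG}]\label{EG}
Every $k$-dense graph has a cycle of length at least $k$.
\end{theorem}

Average degree forces other subgraphs as well. The Erd\H{o}s--S\'os
conjecture, that every member of $\mathcal{D}_k$ contains all trees with $k$
edges, was proved in 2026 by GPT-6 Astra (see \cite{RS}).
We are concerned with \emph{keyrings}. A keyring with $r$ leaves consists of
a cycle and $r$ further vertices, all joined to one vertex of the cycle, the
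\emph{center}. It has as many edges as vertices.
Our purpose is to give a simpler proof of the following theorem of Sidorenko.

\begin{theorem}[\cite{Sid}]\label{keyring}
If $1 \le r \le (k-1)/2$ and $G \in \mathcal{D}_k$, then some keyring in $G$
has $r$ leaves and at least $k$ edges.
\end{theorem}

The proof in \cite{Sid} takes a long cycle from Theorem~\ref{EG} and selects
the center on it by averaging. The degree of this center may be only about
$k/2$, so a lemma on chords in Hamiltonian graphs is needed to control how
much of the cycle is lost when the leaves are freed.
Hou and Xue \cite{HX} later treated the complementary range
$k/2 \le r \le k-3$. Also relying on Theorem~\ref{EG}, they found a vertex of
degree at least $k-1$ on a cycle of length at least $k/2$. With such a center
the leaves are easy to free, but the cycle is too short for
Theorem~\ref{keyring}.

We choose the center first and the cycle afterwards. In a minimal $k$-dense
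graph, one extremal choice shows that \emph{every} vertex lies on a cycle of
length at least $k$, so the center can be any vertex of maximum degree.
This removes the appeal to Theorem~\ref{EG}, the averaging over the cycle,
and the lemma on Hamiltonian graphs. The argument, given in
Section~\ref{main}, also yields the following statement, which contains
Theorem~\ref{EG} (the case $r=0$) and the theorem of Hou and Xue.

\begin{theorem}\label{all}
If $0 \le r \le k-3$ and $G$ is $k$-dense, then some keyring in $G$ has $r$
leaves and at least $k$ edges.
\end{theorem}

The existence of a long cycle through a prescribed vertex
(Lemma~\ref{cycle}) is not new. It follows from Locke's extension
\cite{Locke} of Dirac's theorem, and from Fan's theorem \cite{Fan} on long
paths between two given vertices (see \cite[Theorem~8]{LNZ}). We use none of
these results. Our contribution is the short direct proof of the lemma and
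its application to keyrings. The admissible pairs in that proof are a weak
form of Fan's locally longest cycles. Rerouting a cycle to make a component
of its complement extremal is familiar from work on non-separating cycles
\cite{TT}, where the component is made large; here it is made small.
The final step (Lemma~\ref{cut}) is the one used by Hou and Xue.

Sidorenko's proof produces one edge more than his theorem states.
Section~\ref{extra}, which is not needed for the theorems above, recovers
this edge in a few lines.

\begin{proposition}[implicit in \cite{Sid}]\label{plus}
The keyring in Theorem~\ref{keyring} can be chosen with at least $k+1$ edges.
\end{proposition}

Call a $k$-dense graph \emph{$k$-critical} if it has no $k$-dense proper
subgraph. Every $k$-dense graph has a $k$-critical subgraph.
We need three routine properties of such graphs.

\begin{remark}\label{critical}
Let $G$ be $k$-critical, with $n$ vertices.
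\begin{enumerate}
\item[(a)] \emph{$n \ge k$, and some vertex has degree at least $k-1$.}
Indeed, $n(n-1) \ge 2e(G) > (k-1)(n-1)$ gives $n \ge k$, and then
$2e(G) > (k-1)(n-1) > (k-2)n$.

\item[(b)] \emph{$G$ is $2$-connected.}
Otherwise $G$ is the union of two proper subgraphs $G_1$, $G_2$ sharing at
most one vertex. Neither is $k$-dense, so
$2e(G) \le (k-1)(v(G_1)+v(G_2)-2) \le (k-1)(n-1)$, a contradiction.

\item[(c)] \emph{If $\emptyset \ne X \subsetneq V(G)$, then
$|X|-1+2|N(X)| \ge k$.}
Since $G-X$ is not $k$-dense, more than $\frac12|X|(k-1)$ edges meet $X$.
On the other hand, at most $\frac12|X|(|X|-1)+|X|\,|N(X)|$ edges do.
\end{enumerate}
\end{remark}

\section{Proof of Theorems \ref{keyring} and \ref{all}}\label{main}

\begin{lemma}\label{cycle}
Every vertex $u$ of a $k$-critical graph $G$ lies on a cycle of length at
least $k$.
\end{lemma}

\begin{proof}
By Remark~\ref{critical}(a), we may assume that $G$ has no Hamiltonian cycle.
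Call a pair $(C,X)$ \emph{admissible} if $C$ is a cycle through $u$, $X$ is a
component of $G-V(C)$, and no edge of $C$ has both ends in $N(X)$.
As $G$ is $2$-connected, $u$ lies on a cycle. A longest cycle $C$ through $u$
forms an admissible pair with any component $X$ of $G-V(C)$, because an edge
with both ends in $N(X)$ could be replaced by a detour through $X$.

Choose an admissible pair $(C,X)$ with $|X|$ minimum, and let $t=|N(X)|$.
By $2$-connectivity, $t \ge 2$. The vertices of $N(X)$ cut $C$ into $t$ arcs,
each of which has an inner vertex. Take an arc that does not have $u$ as an
inner vertex. Replace it by a longest path $P$ that has the same ends and all
its inner vertices in $X$. The resulting cycle $C'$ contains $u$ and $N(X)$.

We claim that $P$ covers $X$. If not, let $X'$ be a component of the graph
induced by $X \setminus V(P)$. Then
$N(X') \subseteq V(P) \cup N(X) \subseteq V(C')$, so $X'$ is a component of
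$G-V(C')$. No edge of $P$ has both ends in $N(X')$, since a detour through
$X'$ would lengthen $P$. Nor does any other edge of $C'$, since it is an edge
of $C$ and $N(X') \cap V(C) \subseteq N(X)$. Thus $(C',X')$ is admissible.
As $P$ has an inner vertex, $|X'|<|X|$, a contradiction.

So $C'$ contains $X$, $N(X)$, and an inner vertex of each of the $t-1$ arcs
that were kept. Its length is at least $|X|+2t-1$, which is at least $k$ by
Remark~\ref{critical}(c).
\end{proof}

\begin{lemma}\label{cut}
If a vertex $u$ of degree $d \ge r+2$ lies on a cycle $C$ of length $m$, then
$u$ is the center of a keyring with $r$ leaves and at least
$\min\{m+r,\,d+1\}$ edges.
\end{lemma}

\begin{proof}
If $u$ has at least $r$ neighbors outside $C$, attach $r$ of them to $C$.
Otherwise list the neighbors of $u$ as $w_1,\dots,w_d$: first those outside
$C$, then the others in their order along the path $C-u$. The segment of this
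path from $w_{r+1}$ to $w_d$ forms a cycle with $u$. Attach $w_1,\dots,w_r$
as leaves. This keyring contains $u$ and all its neighbors, so it has at
least $d+1$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
In a $k$-critical subgraph of $G$, take a vertex of degree at least
$k-1 \ge r+2$. By Lemma~\ref{cycle} it lies on a cycle of length at least
$k$, and Lemma~\ref{cut} gives the keyring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{keyring}]
If $k \ge 4$, then $r \le \lfloor (k-1)/2 \rfloor \le k-3$, and
Theorem~\ref{all} applies. If $k=3$, then $r=1$ and some component of $G$ has
more edges than vertices. This component contains a cycle and is not equal to
it. Hence a vertex of the cycle has degree at least $3$, and Lemma~\ref{cut}
applies.
\end{proof}

\section{Proof of Proposition \ref{plus}}\label{extra}

As in \cite{Sid}, assume that no proper subgraph of $G$ is in
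$\mathcal{D}_k$, and take a cycle $C$ of length $m \ge k$
(Theorem~\ref{all} with $r=0$). Then more than $(k-1)m/2$ edges meet $C$.

Orient $C$. For $u \in V(C)$, let $A_u$ consist of $u$ and the
$\lfloor k/2 \rfloor$ vertices that precede it. Distinct vertices $u,w$ of
$C$ satisfy both $w \in A_u$ and $u \in A_w$ only when $m=k$ is even and
$u,w$ are opposite. So every edge meeting $C$ is counted in
$\sum_{u \in V(C)} |N(u) \setminus A_u|$, with at most $m/2$ exceptions for
even $k$ and none for odd $k$. The sum therefore exceeds
$(\lceil k/2 \rceil -1)m$, and some $u \in V(C)$ has at least
$\lceil k/2 \rceil \ge r+1$ neighbors outside $A_u$. Counting its predecessor
as well, $u$ has degree at least $r+2$.

Apply the construction of Lemma~\ref{cut}, traversing $C-u$ so that
$A_u \setminus \{u\}$ comes last. The first case gives $m+r \ge k+1$ edges.
In the second case $w_{r+1} \notin A_u$, and $w_d$ is the predecessor of $u$.
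Hence the keyring contains $A_u \cup N(u)$, and has at least
$\lfloor k/2 \rfloor + 1 + \lceil k/2 \rceil = k+1$ edges. \qed

\end{document}
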